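\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, geometry}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\bT{\mathbb T}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\cZ{\mathcal Z}
\def\fg{\mathfrak g}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fu{\mathfrak u}
\def\fz{\mathfrak z}
\def\tH{\widetilde H}
\def\hZ{\widehat{\mathcal Z}}
\def\GL{\operatorname{GL}}
\def\GSp{\operatorname{GSp}}
\def\PGSp{\operatorname{PGSp}}
\def\SO{\operatorname{SO}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Frob{\operatorname{Frob}}
\def\Sym{\operatorname{Sym}}
\def\WD{\operatorname{WD}}
\def\rec{\operatorname{rec}}
\def\ad{\operatorname{ad}}
\def\simil{\operatorname{sim}}
\def\Isog{\operatorname{Isog}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
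\newtheorem{proposition}[theorem]{Proposition}

\title{Local-global compatibility for low weight paramodular forms\\ of squarefree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a paramodular newform of weight two, or more generally of weight $(k,2)$, which is of general type and has squarefree level $N$. For every prime $p\ge 5$ not dividing $N$, we show that the $p$-adic Galois representation of $f$ satisfies local-global compatibility, monodromy included, at all primes $\ell\ne p$. In particular its conductor is $N$. We make no hypothesis on the residual representation and do not assume that $f$ is ordinary.
\end{abstract}

\section{Introduction}

Let $\pi$ be a cuspidal automorphic representation of $\GSp_4(\mathbb A_\Q)$ generated by a holomorphic Siegel modular form of weight $(k,2)$, $k\ge2$. Assume that $\pi$ is of general type, i.e.\ that its transfer $\Pi$ to $\GL_4$ is cuspidal. For $k=2$ these include the forms that the paramodular conjecture \cite{BK} matches with abelian surfaces. Given a prime $p$ and an isomorphism $\overline\Q_p\cong\mathbb C$, Taylor \cite{Ta} attached to $\pi$ a semisimple representation
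$$\rho_{\pi,p}:G_\Q\longrightarrow\GL_4(\overline\Q_p).$$
By work of Jorza \cite{Jo} and Mok \cite{Mo}, for every prime $\ell\neq p$ one has
\begin{equation}\label{ss}
\WD(\rho_{\pi,p}|_{G_{\Q_\ell}})^{ss}\cong\rec(\pi_\ell\otimes|\simil|^{(1-k)/2})^{ss}.
\end{equation}

In cohomological weight, purity determines the monodromy operator as well. In weight $(k,2)$, the representation $\rho_{\pi,p}$ is only a $p$-adic limit of geometric ones, and a nonzero nilpotent operator can tend to zero. At a prime dividing a paramodular level exactly once, \eqref{ss} does not even show that $\rho_{\pi,p}$ is ramified. We determine the monodromy at such primes.

\begin{theorem*}[1]
Suppose that $\pi$ is generated by a paramodular newform of squarefree level $N$, and let $p\geq5$ be a prime not dividing $N$. Then for every prime $\ell\ne p$,
\begin{equation}\label{full}
\WD(\rho_{\pi,p}|_{G_{\Q_\ell}})^{\Frob\text{-}ss}\cong\rec(\pi_\ell\otimes|\simil|^{(1-k)/2}).
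\end{equation}
In particular $\rho_{\pi,p}$ has conductor $N$. For the remaining primes $p$, \eqref{full} holds whenever $\rho_{\pi,p}$ is irreducible.
\end{theorem*}

This follows from a statement about a single prime $\ell$, in which the central character and the ramification of $\pi$ at the other primes, including $p$, are arbitrary.

\begin{theorem*}[2]
Let $p$ be any prime such that $\rho_{\pi,p}$ is irreducible and not induced from a quadratic field. Let $\ell\neq p$ be a prime at which $\pi_\ell$ is ramified and has a nonzero vector fixed by the paramodular group of level $\ell$. Then the monodromy operator of $\rho_{\pi,p}$ at $\ell$ is nonzero, and \eqref{full} holds.
\end{theorem*}

We do not treat primes whose square divides the level. We use Arthur's classification for $\GSp_4$ \cite{GT}, and our results share its dependence on the literature.

The closest earlier results are the following. Newton \cite{New} obtained conditional results on the analogous problem for Hilbert modular forms of partial weight one, by $p$-adic level lowering followed by analytic continuation. Van Hoften \cite{vH} proved a mod $p$ Mazur principle for paramodular forms of cohomological weight, using the Picard--Lefschetz formula that we also use. Boxer, Calegari, Gee and Pilloni \cite{BCGP} relate ordinary forms of weight two to completed cohomology through the Sen operator.

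We now summarize the proof. Let $H_0$ and $H_1$ be the completed cohomology in degree $3$ of the Siegel threefolds with hyperspecial and with paramodular level at $\ell$. After localizing at the characteristic zero point of the Hecke algebra defined by $\pi$, we construct an exact sequence
\begin{equation}\label{intro}
0\longrightarrow H_0^{\oplus2}\longrightarrow H_1\stackrel{n}{\longrightarrow}H_1\longrightarrow H_0^{\oplus2}\longrightarrow0 .
\end{equation}
Here $n$ is a matrix entry of the monodromy operator of the Galois representation over the Hecke algebra. We must show that $n$ is a unit. In cohomological weight one would pass to locally algebraic vectors, but these do not see $\pi$.

Instead we construct a cohomological functor $\Phi$ which recovers the classical coherent cohomology of weight $(k,2)$ from locally analytic vectors and their Sen operator. By geometric Sen theory \cite{Pa2,RC}, the locally analytic vectors are the cohomology of a twisted $D$-module on a flag variety, and coherent cohomology can be read off from that $D$-module. The infinitesimal character of $\pi$ is singular, so taking global sections loses information. Our main observation is that the lost part is invisible to Lie algebra cohomology once the differential $d$ is replaced by $d+\eta$, where $\eta$ is the Cartan $3$-form. The contribution of $\pi$ survives this change, because it occupies too few degrees for $\eta$ to act. Hence $\Phi(H_0)=0$ and $\Phi(H_1)\neq0$, and \eqref{intro} forces $n$ to be a unit.

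\tableofcontents

\section{Notation and Conventions}

Let $G=\GSp_4$ and $C=\mathbb C_p$, and let $L\subset\overline\Q_p$ be a sufficiently large finite extension of $\Q_p$. Write $\fg=\mathfrak{sp}_4$ and $\tilde\fg=\mathfrak{gsp}_4$, both over $C$. Frobenius elements are geometric. Fix a Frobenius lift $\varphi\in G_{\Q_\ell}$, and an element $\sigma$ of the inertia group whose image generates $\Z_p(1)$.

On functions of an abelian surface $\mathcal A$, the Hecke operators at a prime $v$ are normalized by $(\tau_vf)(\mathcal A)=\sum f(\mathcal A/H)$, where $H$ runs over the Lagrangian subgroups of $\mathcal A[v]$, and $(z_vf)(\mathcal A)=f(\mathcal A/\mathcal A[v])$. The spinor Hecke polynomial is
$$Q_v(X)=X^4-\tau_vX^3+\cdots-v^3z_v\tau_vX+v^6z_v^2 .$$

Let $K_0=G(\Z_\ell)$ and let $K_1$ be the paramodular group of level $\ell$. The spherical Hecke algebra $\fz=L[K_0\backslash G(\Q_\ell)/K_0]$ is the Bernstein center of the Iwahori block, so it also acts on $K_1$-invariants. Put $\tau=\tau_\ell$ and $z=z_\ell$.

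For a lattice $\Lambda\subset\Q_\ell^4$ and $e\in\Z$, put $\Lambda^\sharp=\ell^{-e}\Lambda^\vee$. Then $G(\Q_\ell)/K_0$ is the set of $\Lambda$ with $\Lambda=\Lambda^\sharp$ for some $e$, and $G(\Q_\ell)/K_1$ is the set of $\Lambda$ contained with index $\ell^2$ in $\Lambda^\sharp$ for some $e$. In both cases $\Lambda$ determines $e$. With $\Lambda'$ of the first kind and $\Lambda$ of the second kind, with the same $e$, define Hecke operators
$$(b_1f)(\Lambda)=\sum_{\Lambda'\supset\Lambda}f(\Lambda'),\qquad(a_1g)(\Lambda')=\sum_{\Lambda\subset\Lambda'}g(\Lambda),\qquad(wg)(\Lambda)=g(\Lambda^\sharp).$$
For a smooth representation $V$ they give $\fz$-linear maps
$$b=(b_1,wb_1):(V^{K_0})^{\oplus2}\to V^{K_1},\qquad a=(a_1,a_1w):V^{K_1}\to(V^{K_0})^{\oplus2}.$$

Until \S\ref{image}, $\pi$ and $\ell$ are as in Theorem 2, and we assume:
\begin{center}
$(*)$\quad the projective image of $\rho_{\pi,p}$ is Zariski dense in $\PGSp_4$.
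\end{center}
Lemma \ref{dense} deduces this from the hypothesis of Theorem 2. Fix a sufficiently small neat level $K^{p,\ell}$ at which $\pi$ has invariants. Let $S$ be a finite set of primes, containing $p$ and $\ell$, outside which this level is hyperspecial. Let $\cH$ be the abstract spherical Hecke algebra over $\cO_L$ away from $S$, and put $A_0=\cH\otimes_{\cO_L}\fz$. An index $i\in\{0,1\}$ on a variety or a cohomology group refers to the tame level $K^{p,\ell}K_i$.

\section{Recollections}

\subsection{Completed cohomology}\label{completed}

Let $H^q_i$ be the compactly supported completed cohomology of the Siegel threefold, with coefficients in $L$. It is an admissible Banach representation of $G(\Q_p)$ \cite{Em}, with commuting actions of $A_0$ and $G_{\Q,S}$. For a compact open subgroup $K_p$, admissible Banach representations form an abelian category, dual to that of finitely generated modules over the noetherian ring $\cO_L[[K_p]][1/p]$. We use three facts.
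\begin{itemize}
\item[(C1)] $H_i^q=0$ for $q>3$ \cite{Sch,RC}.
\item[(C2)] For $v\notin S$, the operator $Q_v(\Frob_v)$ vanishes on $H_i^q$. This is the congruence relation \cite[Ch.~VII]{FC}.
\item[(C3)] The action of $\cH$ on $H^q_i$ extends continuously to the closure of $\cH$ in the product of the Hecke algebras of holomorphic cusp forms of large scalar weight and arbitrary level at $p$ \cite[Theorem IV.3.1]{Sch}.
\end{itemize}

\subsection{Integral models at $\ell$}\label{models}

Fix a level at $p$. Let $X_0$ and $X_1$ be the moduli schemes over $\Z_\ell$ of abelian surfaces with a polarization of degree $1$ and $\ell^2$ respectively, and with level structure away from $\ell$. Let $Y_i$ be the geometric special fiber, $Y_i^{ss}$ its supersingular locus, and $j:Y_i^\circ\to Y_i$ the complement. The following facts are in \cite{Yu1,Yu2}; see also \cite{vH}. The ordinary locus is dense in $Y_i$, and $Y_i^{ss}$ is a proper curve with rational components. The scheme $X_0$ is smooth. The scheme $X_1$ is regular, and it is smooth away from a finite set $\Sigma\subset Y_1^{ss}$ of ordinary double points of $Y_1$.

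Let $\Psi$ be the complex of nearby cycles of $L$ on $Y_1$. Let $\omega_{Y_i}$ be the dualizing complex twisted by $(-3)[-6]$, so that $\omega_{Y_0}=L$. By the Picard--Lefschetz formula \cite[Exp.~XV]{SGA7} there are mutually dual triangles
\begin{equation}\label{PL}
L\longrightarrow\Psi\longrightarrow\cS,\qquad\cS'\longrightarrow\Psi\longrightarrow\omega_{Y_1},
\end{equation}
where $\cS$ and $\cS'$ are supported on $\Sigma$ and placed in degree $3$. The endomorphism $\sigma-1$ of $\Psi$ factors through an isomorphism $\mathrm{var}:\cS\to\cS'$, and $\mathrm{var}\circ\varphi=\ell\varphi\circ\mathrm{var}$. By \cite{LS}, nearby cycles compute the compactly supported cohomology of the generic fibers, at every level at $p$ and with torsion coefficients.

\subsection{Locally analytic sections}\label{sen}

Let $\mathrm{Fl}$ be the Grassmannian of Lagrangian planes over $C$ and $\mathcal Q$ its tautological quotient bundle. For $\kappa=(k_1,k_2)$ put $\cV_\kappa=\Sym^{k_1-k_2}\mathcal Q\otimes(\det\mathcal Q)^{k_2}$. Let $\fu\subset\cO_{\mathrm{Fl}}\otimes\fg$ be the bundle of nilradicals of the stabilizers. Then $\fu^\vee\cong\cV_{(2,0)}$ and $\wedge^3\fu^\vee\cong\cV_{(3,3)}$. We suppress twists by the similitude character, which change Hecke actions only by an integral power of $|\simil|$.

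Let $\cI_i$ be the sheaf of locally analytic functions vanishing on the boundary, on the toroidal compactification with infinite level at $p$. It is a module over $\cO_{\mathrm{Fl}}$ through the Hodge--Tate period map, with a compatible action of $\tilde\fg$. We need the following results of geometric Sen theory; see \cite[\S\S6--7]{RC} and \cite[\S4.5]{BCGP}.
\begin{itemize}
\item[(S1)] $H^q(\cI_i)=(H^q_i\widehat\otimes_LC)^{\rm la}$, and the functor $(-\widehat\otimes_LC)^{\rm la}$ is exact on admissible Banach representations.
\item[(S2)] $\fu$ acts by zero on $\cI_i$. The resulting action of the Hodge cocharacter on $H^q(\cI_i)$ is, up to sign, the Sen operator.
\item[(S3)] The $q$-th $\tilde\fg$-cohomology sheaf of $\cI_i\otimes\cV_\kappa$ is $(\cI_i\otimes\cV_\kappa\otimes\wedge^q\fu^\vee)^{\tilde\fg}$. The sheaf $(\cI_i\otimes\cV_\kappa)^{\tilde\fg}$ is the direct limit, over the levels at $p$, of the cuspidal automorphic bundles $\omega^\kappa(-D)$.
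\end{itemize}

On an $(\cO_{\mathrm{Fl}},\fg)$-module killed by $\fu$, the bundle of Levi algebras acts. Hence so does the center $\cZ=C[\xi_1,\xi_2]^{S_2}$ of $U(\mathfrak{gl}_2)$, commuting with $\cO_{\mathrm{Fl}}$ and $\fg$. We choose coordinates so that $\cZ$ acts on $\cV_\kappa^\vee$ by $\xi=(k_1-1,k_2-2)$. Its action on $(\cI_i\otimes\cV_\kappa)^{\tilde\fg}$ through the first factor is then given by the same character. By Harish-Chandra's theorem, the center $Z$ of $U=U(\fg)$ acts through its identification with the Weyl invariant polynomials in $\xi$.

\subsection{The representation $\pi$}\label{pi}

Let $M_i^q$ be the direct limit over the levels at $p$ of the coherent cohomology groups $H^q(\omega^{(k,2)}(-D))$, with the similitude twist that arises in Lemma \ref{hW} below. A twist of the finite part of $\pi$ occurs in $M^0_1$. It defines a homomorphism $A_0\to L$, whose kernel we call $\fp_0$.

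Let $\rho$ be the semisimple representation in which $\Frob_v$ has characteristic polynomial $Q_v\bmod\fp_0$ for all $v\notin S$. It is a twist of $\rho_{\pi,p}$ by a character unramified at $\ell$. By \eqref{ss}, the characteristic polynomial of $\rho(\varphi)$ is $Q_\ell\bmod\fp_0$.

Since $\Pi$ is cuspidal, $\pi_\ell$ lies in a generic $L$-packet. By the tables of \cite{RS} it is therefore of type IIa, with unramified inducing characters. Thus the roots of $Q_\ell\bmod\fp_0$ are $\alpha,\ell\alpha,\beta,\beta'$, where
\begin{equation}\label{roots}
\ell\alpha^2=\beta\beta'\equiv\ell^3z\pmod{\fp_0},\qquad\beta/\beta'\neq\ell^{\pm1},\qquad\{\beta,\beta'\}\ne\{\alpha/\ell,\ell^2\alpha\}.
\end{equation}
So $\alpha$ and $\ell\alpha$ are simple roots, and no other two roots have ratio $\ell$. Up to scaling there is only one possible nonzero monodromy operator, and Theorem 2 is the assertion that $\rho(\sigma)\neq1$.

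\begin{lemma}\label{classical}
We have $(M_0^q)_{\fp_0}=0$ for all $q$, while $(M_1^0)_{\fp_0}\ne0$ and $(M_1^3)_{\fp_0}=0$.
\end{lemma}

\begin{proof}
By Serre duality and \cite{Su}, coherent cohomology is computed by automorphic forms. A nonzero $(M_i^q)_{\fp_0}$ therefore gives an automorphic representation $\pi'$, nearly equivalent to $\pi$, with a $K_i$-fixed vector. Since $\Pi$ is cuspidal, so is $\pi'$, by the theorem of Jacquet and Shalika. By \cite{GT} its local components lie in the same $L$-packets as those of $\pi$. So $\pi'_\ell$ is ramified, and $i=1$.

The group $M_1^3$ is dual to holomorphic forms of weight $(1,3-k)$. The only member of the packet of $\pi_\infty$ with a holomorphic vector is $\pi_\infty$, and that vector has weight $(k,2)$. Finally $(M_1^0)_{\fp_0}\neq0$ by the definition of $\fp_0$.
\end{proof}

\section{The Hecke algebra and the Galois action}\label{hecke}

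Let $\widehat\cH$ be the inverse limit of all finite quotients of $\cH$. It acts on every completed cohomology group considered below, since these are built from finite $\cH$-modules. A continuous map that commutes with $\cH$ commutes with $\widehat\cH$.

As in \cite{Va}, we keep track of the prime $\ell$ by adjoining the Bernstein center. Put $A=\widehat\cH\otimes_{\cO_L}\fz$, let $\fp\subset A$ be the maximal ideal defined by $\pi$, and let $R$ be the strict henselization of $A_\fp$.

Let $\bT$ be the image of $\widehat\cH$ in $\cO_L\times\prod_{i,q}\End(H_i^q)$, where the first coordinate is given by $\pi$. By (C3), the existence of Galois representations in cohomological weight \cite{Wr}, and gluing of determinants \cite{Ch}, there is a continuous $4$-dimensional determinant of $G_{\Q,S}$ over $\bT$ in which $\Frob_v$ has characteristic polynomial $Q_v$.

By admissibility $\bT$ has finitely many maximal ideals. Each local factor is a quotient of a universal pseudodeformation ring, so $\bT$ is noetherian \cite{Ch}. Its ideals are closed and the image of $\cH$ is dense. We may therefore fix
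$$x_1,\dots,x_r\in\fp_0\quad\text{which generate the image of }\fp\text{ in }\bT\otimes\fz .$$
Put $R'=R\otimes_{\widehat\cH}\bT$. Since $R'$ is strictly henselian and $\rho$ is irreducible, the determinant comes from a representation $\rho_{R'}:G_{\Q,S}\to\GL_4(R')$ lifting $\rho$.

Let $\Theta$ be an exact $L$-linear functor from admissible Banach representations of $K_p$ to vector spaces. For such a representation $H$ with an action of $A$, write
$$\overline H=\Theta(H)\otimes_AR .$$

\begin{proposition}\label{matrix}
The action of $R'[G_{\Q,S}]$ on $\overline{H^q_i}$ factors through the surjection $\rho_{R'}:R'[G_{\Q,S}]\to M_4(R')$.
\end{proposition}

Statements of this kind over a field are due to Boston, Lenstra and Ribet \cite{BLR} and to Nekov\'a\v r \cite{Nek}.

\begin{proof}
Let $B$ be the image of $R'[G_{\Q,S}]$ in $M_4(R')\times\End(\overline{H^q_i})$. It surjects onto $M_4(R')$ by Nakayama's lemma, and we must show that this map is injective. For $y\in B$, let $\chi_y$ be the characteristic polynomial of its image in $M_4(R')$. By (C2), continuity and the Chebotarev density theorem, $\chi_g(g)=0$ for all $g\in G_{\Q,S}$.

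Let $\mathcal C$ be the cone $t_1t_4=t_2t_3$ over $\Q$. Suitably ordered, the eigenvalues of $\rho(g)$ give a point of $\mathcal C$. Call $g$ \emph{regular} if the distinct monomials of degree $4$ on $\mathcal C$ take distinct values there. This is a nonempty open condition on $\PGSp_4$, so by $(*)$ every element of $G_{\Q,S}$ is a product of two regular elements.

If $g$ is regular, Hensel's lemma gives $g=\sum\lambda_me_m$ in $B$, with orthogonal idempotents $e_1,\dots,e_4$. The shape of $Q_v$ shows that $(\lambda_m)\in\mathcal C(R')$. Put $g(t)=\sum t_me_m$.

Let $g,g',g''$ be regular and put $y=g(t)g'(t')g''(t'')$. Then $\chi_y(y)\in B\otimes_\Q\cO(\mathcal C^3)$ is homogeneous of degree $4$ in each set of variables. It vanishes at the points corresponding to $g^mg'^{m'}g''^{m''}$ for all $m,m',m''\ge0$. The relevant Vandermonde determinants are units, so $\chi_y(y)=0$ identically.

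Now take $t=(1,0,0,0)$. Put $u=e_1g'(t')g''(t'')e_1$ and let $c$ be its trace. We obtain $u^3(u-ce_1)=0$. The ring $B\otimes\cO(\mathcal C^2)$ embeds in the ring of formal power series over $B$ at the smooth point $t'=t''=(1,1,1,1)$. There $u$ has constant term $e_1$, so it is invertible in the corner cut out by $e_1$. Hence $u=ce_1$.

It follows that $e_1Be_1=R'e_1$, and likewise $e_mBe_m=R'e_m$ for each $m$. Choose $u_m\in e_mBe_1$ and $v_m\in e_1Be_m$ lifting matrix units. Then $u_mv_m=e_m$, so $e_mBe_{m'}=R'u_mv_{m'}$. Thus $B$ is spanned by $16$ elements, and $B=M_4(R')$.
\end{proof}

\section{Monodromy on completed cohomology}

In this section we prove the precise form of \eqref{intro}.

\begin{proposition}\label{exact}
There is an element $n\in R$, which is a unit only if $\rho(\sigma)\ne1$, such that the following hold for every $\Theta$.
\begin{enumerate}
\item For $q\le2$, the maps $b:(\overline{H_0^q})^{\oplus2}\to\overline{H_1^q}$ and $a:\overline{H_1^q}\to(\overline{H_0^q})^{\oplus2}$ are bijective.
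\item The sequence $0\to(\overline{H_0^3})^{\oplus2}\stackrel b\to\overline{H_1^3}\stackrel n\to\overline{H_1^3}\stackrel a\to(\overline{H_0^3})^{\oplus2}\to0$ is exact.
\end{enumerate}
\end{proposition}

For a constructible complex $\mathcal F$ on $Y_i$, let $\tH^q(\mathcal F)$ be the compactly supported completed cohomology of its pullback to the tower of levels at $p$, with $p$ inverted. It is admissible, because the cohomology mod $p$ at each finite level is finite. All the complexes we use have evident Hecke equivariant integral structures. We have $H_0^q=\tH^q(L_{Y_0})$ and $H_1^q=\tH^q(\Psi)$.

If $H$ has commuting actions of $A$ and $\varphi$, and $\gamma\in\{\alpha,\ell\alpha\}$, we write $H_\gamma$ for the localization of $\overline H$ at the maximal ideal $(\fp,\varphi-\gamma)$ of $R[\varphi]$.

\subsection{Correspondences}

Consider the scheme of $\ell$-power quasi-isogenies between points of $X_i$ and $X_{i'}$ that respect the level structures and, up to a power of $\ell$, the polarizations. Let $\Isog$ denote the special fiber of a sufficiently large bounded piece of it, with projections $c_1,c_2$. The projections are proper, and $(c_1,c_2)$ is finite. The two preimages of the supersingular loci coincide. Away from them each projection is finite, since an abelian surface that is not supersingular has finitely many subgroup schemes of each order. It follows that
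\begin{equation}\label{dim}
\dim\Isog\le3,\qquad\dim c_1^{-1}(\Sigma)\le1,\qquad\dim c_2^{-1}(\Sigma)\le1 .
\end{equation}

By a \emph{correspondence} from $\mathcal F$ to $\mathcal G$ we mean a map $c_1^*\mathcal F\to c_2^!\mathcal G$. It induces a map $\tH^q(\mathcal F)\to\tH^q(\mathcal G)$, because an $\ell$-power quasi-isogeny identifies level structures at $p$. Hecke operators at $\ell$ specialize to correspondences between nearby cycles. This is compatible with composition, with the Galois action, and with the action on cohomology (see \cite[\S3]{LZ}). A correspondence over the open sets $Y_i^\circ$ extends uniquely to one between the extensions $j_!$, and to one between the extensions $Rj_*$.

\begin{lemma}\label{equivariant}
The action of $\fz$ on $\Psi$ by correspondences extends uniquely to both triangles in \eqref{PL}, and $\mathrm{var}$ is $\fz$-linear.
\end{lemma}

\begin{proof}
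Write $[\mathcal F,\mathcal G]^m=\Hom(c_1^*\mathcal F,c_2^!\mathcal G[m])$, and let $\mathcal T$ be $\cS$ or $\cS'$. Ignoring Tate twists, we have
$$[L,\mathcal T]^m=H^{\rm BM}_{3-m}(c_2^{-1}\Sigma),\quad[\mathcal T,\omega_{Y_1}]^m=H^{\rm BM}_{3-m}(c_1^{-1}\Sigma),\quad[L,\omega_{Y_1}]^m=H^{\rm BM}_{6-m}(\Isog).$$
By \eqref{dim}, the first two groups vanish for $m\le0$ and the third for $m<0$. The vanishing of the first two shows that a correspondence on $\Psi$ extends uniquely to a morphism of each triangle.

We also get $[L,\cS']^{-1}=0$ and $[\Psi,\omega_{Y_1}]^{-1}=0$, so $[\cS,\cS']^0\to[\Psi,\Psi]^0$ is injective. Since $\fz$ commutes with $\sigma-1$, it commutes with $\mathrm{var}$.
\end{proof}

\subsection{The supersingular locus}

\begin{lemma}\label{supersingular}
For $Y=Y_0$ or $Y_1$, the maps $\tH^q(j_!L)_{\ell\alpha}\to\tH^q(L_Y)_{\ell\alpha}$ and $\tH^q(\omega_Y)_\alpha\to\tH^q(Rj_*L)_\alpha$ are bijective.
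\end{lemma}

\begin{proof}
At the base level, choose a finite set of points on the normalization of $Y^{ss}$ that meets every component and contains the points above the singularities. Some power of the Frobenius endomorphism of a supersingular abelian surface over a finite field is a power of $\ell$. So there is $m\geq1$ such that $\mathrm{Fr}^{2m}z^{-m}$ fixes every point of the tower above the chosen points.

The projective line is simply connected. Hence at every level the components of the normalization are projective lines, and $\mathrm{Fr}^{2m}z^{-m}$ maps each to itself with degree $\ell^{2m}$. Put $P_s=\varphi^{2m}-\ell^{2sm}z^m$. At every level and with any torsion coefficients, $P_0$ kills $H^0(Y^{ss})$ and $H^1(Y^{ss})$, while $P_1$ kills $H^2(Y^{ss})$.

Thus $P_0P_1$ kills the cohomology of the cone of $j_!L\to L_Y$. By duality, $P_3P_2$ kills the cohomology of the cone of $\omega_Y\to Rj_*L$. By \eqref{roots}, $\alpha^2\equiv\ell^2z$. So $P_0P_1$ is a unit at $\varphi=\ell\alpha$, and $P_2P_3$ is a unit at $\varphi=\alpha$.
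\end{proof}

\subsection{The ordinary locus}

\begin{lemma}\label{ordinary}
The following maps are bijective:
$$b:\tH^q(j_!L_{Y_0^\circ})_{\ell\alpha}^{\oplus2}\to\tH^q(j_!L_{Y_1^\circ})_{\ell\alpha},\qquad a:\tH^q(Rj_*L_{Y_1^\circ})_\alpha\to\tH^q(Rj_*L_{Y_0^\circ})_\alpha^{\oplus2}.$$
\end{lemma}

\begin{proof}
The $Y_i^\circ$ are smooth, so a correspondence between their constant sheaves is a linear combination of $3$-dimensional components of $\Isog$. Every such component meets the ordinary locus, and there $\Isog$ is finite \'etale over each factor up to a universal homeomorphism. So these correspondences are the same as locally constant functions on the ordinary part of $\Isog$, and they compose by convolution. It is enough to invert $a$ and $b$ in these terms.

Fix an ordinary point and a lift to characteristic zero. A lattice $\Lambda$ in the rational Tate module of the lift defines a quasi-isogenous surface. Its reduction depends only on $e$ and on the images of $\Lambda$ and $\Lambda^\sharp$ in the \'etale quotient $\Q_\ell^2$. So the quasi-isogenies to points of $Y_0$ are indexed by pairs $(E,e)$, with $E\subset\Q_\ell^2$ a lattice. Those to points of $Y_1$ are indexed by $(E_1\subset E_2,e)$ with $[E_2:E_1]=\ell$. In particular, all Hecke operators of $\GL_2\times\GL_1$ between these two sets define correspondences.

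Frobenius acts by $(\varphi f)(E,e)=f(E,e+1)$. Put $(yf)(E,e)=f(\ell^{-1}E,e)$, so that $z=y\varphi^2$, and similarly on $Y_1$. Let $d_1,d_2$ be the pullbacks along the maps that remember $E_1$ and $E_2$. Let $d_1',d_2'$ be the corresponding pushforwards, and put $T=d_1'd_2$.

Of the $\ell+1$ lines in $\Lambda^\sharp/\Lambda$, exactly one is multiplicative. Of the lines in $\ell^{-1}\Lambda'/\Lambda'$, there are $\ell+1$ multiplicative ones, and $\ell^2$ above each \'etale line. Counting Lagrangian planes in the same way, we find
$$b_1=d_1+\ell d_2,\qquad a_1=\ell^2d_1'+d_2',\qquad\tau=\varphi+\ell\varphi T+\ell^3z\varphi^{-1}\ \text{ on }Y_0^\circ.$$
Also $(wg)(E_1\subset E_2,e)=g(E_2\subset\ell^{-1}E_1,e+1)$. Writing $d=(d_1,d_2)$ and $d'={}^t(d_1',d_2')$, we get
$$b=d\begin{pmatrix}1&\ell y\varphi\\ \ell&\varphi\end{pmatrix},\qquad a=\begin{pmatrix}\ell^2&1\\ \varphi&\ell^2y\varphi\end{pmatrix}d',\qquad d'd=\begin{pmatrix}\ell+1&T\\ y^{-1}T&\ell+1\end{pmatrix}.$$
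The first matrix has determinant $\varphi(1-\ell^2y)$. This is a unit at $\varphi=\ell\alpha$, where $y\equiv\ell^{-4}$. The second has determinant $\varphi(\ell^4y-1)$. This is a unit at $\varphi=\alpha$, where $y\equiv\ell^{-2}$.

It remains to invert $d$ and $d'$. The formula for $\tau$ expresses $T$, and hence $\delta=\det(d'd)$, as an element of $\fz[\varphi^{\pm1}]$, which also acts on $Y_1^\circ$. There we have $d\circ\operatorname{adj}(d'd)\circ d'=\delta$. Indeed, this identity of Hecke operators for $\GL_2\times\GL_1$ may be checked on unramified principal series in general position. On these $\fz[\varphi^{\pm1}]$ acts by scalars, and $d,d'$ are isomorphisms of planes.

At both $\varphi=\alpha$ and $\varphi=\ell\alpha$ we have $\ell\varphi T\equiv\beta+\beta'$. Therefore
$$\delta\equiv(\ell+1)^2-\ell\,\frac{(\beta+\beta')^2}{\beta\beta'},$$
which is nonzero because $\beta/\beta'\ne\ell^{\pm1}$.
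\end{proof}

\subsection{Proof of Proposition \ref{exact}}

Choose a basis of $R'^4$ in which $\rho_{R'}(\varphi)$ is block diagonal, with first two blocks of size one lifting $\alpha$ and $\ell\alpha$. Let $E_{st}$ be the matrix units, and let $n\in R$ lift the $(1,2)$ entry of $\rho_{R'}(\sigma)$. If $n$ is a unit then $\rho(\sigma)\neq1$.

By Proposition \ref{matrix}, $(H_i^q)_\alpha=E_{11}\overline{H_i^q}$ and $(H_i^q)_{\ell\alpha}=E_{22}\overline{H_i^q}$. The maps $a$, $b$ and $n$ commute with $M_4(R')$. So each assertion about their kernels and images may be checked on either of these two summands.

The groups $\tH^q(\cS)$ and $\tH^q(\cS')$ vanish for $q\ne3$. Combine the first triangle of \eqref{PL} with the three lemmas and (C1). We find that $b$ is bijective for $q\le2$, and that
\begin{equation}\label{first}
0\to(H_0^3)_{\ell\alpha}^{\oplus2}\stackrel b\longrightarrow(H_1^3)_{\ell\alpha}\to\tH^3(\cS)_{\ell\alpha}\to0
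\end{equation}
is exact. The second triangle shows that $a$ is bijective for $q\le1$, and gives an exact sequence
\begin{equation}\label{second}
0\to(H_1^2)_\alpha\stackrel a\longrightarrow(H_0^2)_\alpha^{\oplus2}\to\tH^3(\cS')_\alpha\to(H_1^3)_\alpha\stackrel a\longrightarrow(H_0^3)_\alpha^{\oplus2}\to0 .
\end{equation}

Put $H=(H_0^2)^{\oplus2}$. We have shown that $ab$ is injective on $\overline H$ for every $\Theta$, and we claim that it is bijective. Let $I$ be the kernel of $ab$ on $H$, and let $\Theta$ be the product of copies of the forgetful functor indexed by $I$. The tautological element of $\Theta(I)$ dies in $\Theta(I)_\fp$, so a single element of $A\smallsetminus\fp$ kills $I$.

The transpose of $ab$ is therefore surjective on the localization at $\fp$ of the continuous dual of $H$. This is a noetherian module, so the transpose is also injective on it. By finite generation, a single element of $A\smallsetminus\fp$ kills the cokernel of $ab$ on $H$. This proves the claim for every $\Theta$. Hence $a$ is bijective for $q=2$, which gives (1).

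Now \eqref{second} shows that $\tH^3(\cS')_\alpha$ is the kernel of $a$ on $(H_1^3)_\alpha$. By Lemma \ref{equivariant}, $\mathrm{var}$ identifies $\tH^3(\cS)_{\ell\alpha}$ with $\tH^3(\cS')_\alpha$. Together with \eqref{first}, this shows that $\sigma-1:(H_1^3)_{\ell\alpha}\to(H_1^3)_\alpha$ has kernel the image of $b$ and image the kernel of $a$. This map is $nE_{12}$, which gives (2). \qed

\section{Twisted Lie algebra cohomology}

Put $\lambda=(k-1,0)$ and $\mu=\lambda+(1,1)$. Then $\lambda$ is dominant and singular, and $\mu$ is the infinitesimal character of $F_k=\Sym^{k-2}C^4$. Let $\hZ$ be the completion of $\cZ$ at $\lambda$, a power series ring in two variables. Let $U_\lambda=U\otimes_Z\hZ$, formed using the inclusion $Z\subset\cZ$. Let $U_\mu=U\otimes_Z\hZ$, formed using the map $f(\xi)\mapsto f(\xi+(1,1))$.

Let $F$ be the $5$-dimensional representation of $\fg$. Its weights $\epsilon$ are $(\pm1,\pm1)$ and $0$. In $\End(F)\otimes U_\mu$ the diagonal Casimir element, normalized to correspond to $|\xi|^2$, is a root of
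$$\prod_\epsilon\big(X-|\xi+(1,1)+\epsilon|^2\big).$$
The factor with $\epsilon=(-1,-1)$ is coprime to the others over $\hZ$, so it defines an idempotent $e$. On the image of $e$, the diagonal action of $Z$ is through $Z\subset\hZ$. (These identities are checked on the universal Verma module, which is faithful.) We obtain the exact functor of translation to the wall,
$$t:U_\mu\text{-mod}\longrightarrow U_\lambda\text{-mod},\qquad tW=e(F\otimes W).$$

Let $\eta\in\wedge^3\fg^*$ be the Cartan form $\eta(x,y,z)=\langle[x,y],z\rangle$. It is closed and $\eta\wedge\eta=0$. For a bounded complex $W$ of $\fg$-modules, let $H_\eta(\fg,W)$ be the $\Z/2$-graded cohomology of the Chevalley--Eilenberg complex with differential $d+\eta\wedge$. We define $H_\eta(\tilde\fg,W)$ in the same way. This is the Lie algebra version of twisted de Rham cohomology \cite{AS}.

Filtering by degree gives a finite spectral sequence
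\begin{equation}\label{spectral}
H^*(\fg,W)\Longrightarrow H_\eta(\fg,W),
\end{equation}
whose differentials have odd degree at least $3$, and likewise for $\tilde\fg$. In particular $H_\eta$ respects quasi-isomorphisms. It takes triangles to exact hexagons.

\begin{proposition}\label{wall}
\begin{enumerate}
\item The functor $t$ has a left adjoint $s$, given by tensoring with a bimodule, and $\mathrm{id}\to ts$ is an isomorphism.
\item If $W$ is a $U_\mu$-module with $tW=0$, then $H_\eta(\fg,W\otimes F_k)=0$.
\end{enumerate}
\end{proposition}

Part (1) is a variant of a result of Beilinson and Ginzburg \cite{BG}. For part (2) we need two lemmas. In them, flag varieties are those of $\mathrm{Sp}_4$, and $\mathcal B$ is the full flag variety.

\begin{lemma}\label{parabolic}
Let $Q\subset\mathrm{Sp}_4$ be a maximal parabolic subgroup. If $U$ acts on $W$ through its image in the ring of differential operators on $\mathrm{Sp}_4/Q$, then $H_\eta(\fg,W)=0$.
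\end{lemma}

\begin{proof}
The algebra $U$ surjects onto that ring \cite{BoBr}, and $\mathrm{Sp}_4/Q$ is $D$-affine \cite{BB}. So $W$ is the space of sections of a quasi-coherent $D$-module without higher cohomology. Take the \v Cech resolution for a finite cover by translates of the big cell. This reduces us to the case where $W$ is a $D$-module on one such translate $\Omega\cong\mathbb A^3$.

The $Q$-torsor $\mathrm{Sp}_4\to\mathrm{Sp}_4/Q$ is trivial over $\Omega$. So the Lie algebroid $\cO_\Omega\otimes\fg$ is the product of the tangent algebroid with $\fq=\operatorname{Lie}Q$, and $\fq$ acts trivially on $W$. The Chevalley--Eilenberg complex of $W$ is therefore $\mathrm{DR}(W)\otimes\wedge^\bullet\fq^*$, as a differential graded module over $\mathrm{DR}(\cO_\Omega)\otimes\wedge^\bullet\fq^*$.

In this last algebra, the Poincar\'e lemma gives $\eta=\eta|_\fq+d\zeta$ with $\zeta$ of degree $2$. Multiplication by $\exp(\zeta)$ identifies our twisted complex with
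$$\mathrm{DR}(W)\otimes(\wedge^\bullet\fq^*,\,d+\eta|_\fq).$$
Now $H^*(\fq)=H^*(\mathfrak{gl}_2)$ is an exterior algebra on generators of degrees $1$ and $3$. The form $\eta$ is nonzero on $\mathfrak{sl}_2\subset\fq$, so it represents the generator of degree $3$. Multiplication by it is exact on $H^*(\fq)$, and so the second factor is acyclic.
\end{proof}

Call a $\fg$-module $W$ \emph{small} if $Z$ acts on it through a finite-dimensional quotient and $U/\operatorname{Ann}W$ has Gelfand--Kirillov dimension less than $8$. Tensoring with a finite-dimensional representation $F'$ preserves smallness, since $U/\operatorname{Ann}(F'\otimes W)$ embeds in $\End(F')\otimes U/\operatorname{Ann}W$.

\begin{lemma}\label{small}
If $W$ is small, then $H_\eta(\fg,W)=0$.
\end{lemma}

\begin{proof}
The ideal $\operatorname{Ann}W$ contains a finite product of prime ideals that contain it. Filtering $W$, we may assume that it is killed by a prime ideal $I$ which contains a maximal ideal of $Z$, with $U/I$ of dimension less than $8$. If the central character is not that of the trivial module, then $H^*(\fg,W)=0$ and we are done by \eqref{spectral}.

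Otherwise, $I$ is primitive by Dixmier's theorem. By Duflo's theorem \cite{Du} it is the annihilator of a simple highest weight module. By \cite{BB} that module is the space of sections of the simple $D$-module attached to a Schubert variety in $\mathcal B$. The Schubert variety is not a point, since a point gives a Verma module, for which $U/I$ has dimension $8$.

A Schubert variety of positive dimension is a union of fibers of $\mathcal B\to\mathrm{Sp}_4/Q$ for some maximal parabolic $Q$. Its $D$-module is then pulled back from $\mathrm{Sp}_4/Q$. Hence $I$ contains the kernel of the map from $U$ to differential operators on $\mathrm{Sp}_4/Q$, and Lemma \ref{parabolic} applies to $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wall}]
(1) By Morita theory, it suffices to show that $U_\lambda\to e(\End(F)\otimes U_\mu)e$ is bijective. Under the adjoint action both sides are sums of isotypic components that are finite and free over $\hZ$, by Kostant's theorem. So we may reduce modulo the maximal ideal of $\hZ$.

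The target is then the endomorphism ring of the functor $t$, viewed as a functor from modules with central character $\mu$ to vector spaces. By \cite{BB} these modules are the same as $D_\mu$-modules on $\mathcal B$, and tensoring with a line bundle identifies those with $D_\lambda$-modules. Under this equivalence $t$ becomes the global sections functor \cite{BG}. Its endomorphism ring is $\Gamma(\mathcal B,D_\lambda)$, which is the reduction of $U_\lambda$.

(2) Since $\mu$ is regular, the annihilator of $F_k$ in $Z$ generates the maximal ideal of $\hZ$. That ideal kills $H^*(\fg,W\otimes F_k)=\operatorname{Ext}^*_\fg(F_k^\vee,W)$, so a power of it kills $H_\eta(\fg,W\otimes F_k)$.

Let $x$ be an element of the maximal ideal. If the assertion holds for $W[x]$ and $W/xW$, then $x$ acts both bijectively and nilpotently on $H_\eta(\fg,W\otimes F_k)$, and the assertion holds for $W$. Applying this to two generators, we may assume that $W$ is a module over the reduction $U'$ of $U_\mu$.

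The image of $e$ in $\End(F)\otimes U'$ is nonzero, because $t$ does not kill Verma modules. As $tW=0$, its matrix entries kill $W$. The ring $U'$ is a domain of Gelfand--Kirillov dimension $8$, so its proper quotients have smaller dimension. Hence $W$ and $W\otimes F_k$ are small, and Lemma \ref{small} applies.
\end{proof}

\section{Recovering forms of weight $(k,2)$}

In this section all modules carry commuting actions of the center of $\tilde\fg$ and of $A_0$. We let the center act trivially on $F$. Let $\mathrm{Kos}$ be the Koszul complex on the elements $x_1,\dots,x_r$ of \S\ref{hecke}. For a bounded complex $W$ of $U_\mu$-modules and a $U_\lambda$-module $V$, put
$$h(W)=H_\eta(\tilde\fg,\mathrm{Kos}(W)\otimes F_k),\qquad\Phi(V)=h(sV).$$
The complex defining $h(W)$ is obtained from the one defining $H_\eta(\fg,W\otimes F_k)$ by taking $r+1$ successive cones. So $h$ vanishes on modules killed by $t$.

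By Proposition \ref{wall}(1), $t$ kills the kernel and cokernel of $stW\to W$. It also kills the kernel of $sV'\to sV$ whenever $V'\subset V$. This gives the first two of the following properties.
\begin{itemize}
\item[($\Phi$1)] $\Phi(tW)=h(W)$ for every $U_\mu$-module $W$.
\item[($\Phi$2)] $\Phi$ takes short exact sequences to exact hexagons.
\item[($\Phi$3)] If the action of $A_0$ on $V$ extends to $\bT\otimes\fz$, then $\fp$ kills $\Phi(V)$, and $\Phi(V\otimes_AR)=\Phi(V)\otimes_AR$.
\end{itemize}
The third holds because the $x_m$ are null-homotopic on the Koszul complex and $R$ is flat over $A$.

Put $V_i^q=H^q(\cI_i)\otimes_\cZ\hZ$, a $U_\lambda$-module. The algebra $\cZ$ is generated by $Z$ and $\xi_1+\xi_2$. By (S1) and (S2), its action on $H^q(\cI_i)$ is expressed through $\tilde\fg$ and the Sen operator. It therefore commutes with $\bT\otimes\fz$, and ($\Phi$3) applies to $V^q_i$.

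The bundle $F\otimes\cO_{\mathrm{Fl}}$ has a filtration with subobject $\cV_{(-1,-1)}$, middle piece $\cV_{(1,-1)}$ and quotient $\cV_{(1,1)}$. Using this subobject, put
$$W_i=R\Gamma(\cI_i\otimes\cV_{(-1,-1)})\otimes_\cZ\hZ ,$$
where $\cZ$ acts through $\cI_i$. This is a bounded complex of $U_\mu$-modules. As usual, we make $A_0$ act on the complex itself by passing to the limit over tame levels and cone decompositions and then taking invariants.

The next lemma is an instance of the relation between translation functors and twisting by line bundles \cite{BG}, which Lan and Pan \cite{LP} have also applied to completed cohomology.

\begin{lemma}\label{translate}
$tH^q(W_i)\cong V_i^q$.
\end{lemma}

\begin{proof}
The surjection $F\otimes\cI_i\otimes\cV_{(-1,-1)}\to\cI_i$ induces a map $F\otimes H^q(W_i)\to V_i^q$. Comparing the actions of the Casimir element shows that this map factors through the summand $tH^q(W_i)$.

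Put $u=\xi_1+\xi_2$ and $P(X)=\prod(X\pm\xi_1\pm\xi_2)\in Z[X]$, so that $P(u)=0$ in $\cZ$. The kernel of the surjection is an extension of $\cI_i\otimes\cV_{(0,-2)}$ by $\cI_i\otimes\cV_{(-2,-2)}$. Both are killed by $\fu$. So if $Z$ acts diagonally and $u$ acts through $\cI_i$, they are killed by $P(u+2)$ and $P(u+4)$ respectively.

Thus $P(u+2)P(u+4)$ kills the kernel and cokernel of $tH^q(W_i)\to V_i^q$. On $U_\lambda$-modules this operator acts by a unit of $\hZ$, since at $\lambda$ we have $u=k-1$ and the roots of $P$ are $\pm(k-1)$.
\end{proof}

\begin{lemma}\label{hW}
$h(W_0)_{\fp_0}=0$ and $h(W_1)_{\fp_0}\ne0$.
\end{lemma}

\begin{proof}
Filter $\cV_{(-1,-1)}\otimes F_k$ by equivariant subbundles with irreducible quotients, and apply (S3). The cohomology $H^*(\tilde\fg,W_i\otimes F_k)$ is built from the cohomology of the sheaves $(\cI_i\otimes\cV_\kappa)^{\tilde\fg}\otimes_\cZ\hZ$, shifted by $q$, where $\cV_\kappa$ is a constituent of $\cV_{(-1,-1)}\otimes F_k\otimes\wedge^q\fu^\vee$.

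On such a sheaf $\cZ$ acts by $(k_1-1,k_2-2)$, so the sheaf vanishes unless $\kappa=(k,2)$. We have
$$k_1+k_2\le-2+(k-2)+2q\le k+2 .$$
Equality holds for exactly one constituent, which has $q=3$ and $\kappa=(k,2)$. Hence
$$H^{m}(\tilde\fg,W_i\otimes F_k)=M_i^{m-3}.$$

Localize at $\fp_0$ and use Lemma \ref{classical}. For $i=0$ everything vanishes. For $i=1$ the cohomology is nonzero and lies in degrees $3$, $4$ and $5$, so \eqref{spectral} degenerates. Thus $H_\eta(\tilde\fg,W_1\otimes F_k)_{\fp_0}$ is nonzero, and the $x_m$ act on it locally nilpotently. Both properties persist when we take the cone of one of the $x_m$, and so $h(W_1)_{\fp_0}\neq0$.
\end{proof}

\begin{theorem}\label{main}
Under $(*)$, we have $\rho(\sigma)\ne1$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{exact} with $\Theta=(-\widehat\otimes_LC)^{\rm la}$, and tensor with the flat $\cZ$-algebra $\hZ$. Its conclusions then hold for the $U_\lambda$-modules $V_i^q\otimes_AR$.

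The composite $ab$ is a $2\times2$ matrix over $\fz$, and it is singular modulo $\fp$. Indeed, the unramified principal series containing $\pi_\ell$ has a plane of $K_1$-invariants, to which $\pi_\ell$ contributes. So the $K_1$-invariants of its spherical constituent have dimension at most $1$, and $ab\bmod\fp$ factors through them.

For $q\le2$, the matrix $ab$ acts bijectively on $\Phi(V_0^q)^{\oplus2}\otimes_AR$, by Proposition \ref{exact}(1). By ($\Phi$3) this forces $\Phi(V_0^q)=0$. Since $b$ is bijective, $\Phi(V_1^q)=0$ as well. For $q>3$ we have $V_i^q=0$.

By Lemma \ref{translate} and ($\Phi$1), it follows that $h(W_i)\cong\Phi(V_i^3)$, up to a shift of parity. In particular $\fp_0$ kills $h(W_i)$, and Lemma \ref{hW} gives
$$\Phi(V_0^3)=0,\qquad\Phi(V_1^3)\ne0 .$$
By Proposition \ref{exact}(2) and ($\Phi$2), the element $n$ acts bijectively on $\Phi(V_1^3)\otimes_AR$. This is a nonzero vector space over the residue field of $R$. So $n$ is a unit, and $\rho(\sigma)\ne1$.
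\end{proof}

\section{The image of Galois}\label{image}

Now let $\pi$ be any representation as in the introduction, and write $\rho=\rho_{\pi,p}$. We use the following results of Weiss \cite[Theorem 1.1 and \S\S3--4]{We}. The representation $\rho$ takes values in $\GSp_4$ and has Hodge--Tate--Sen weights $0,0,k-1,k-1$. If it is reducible, it is the sum of two irreducible odd representations of dimension $2$, each with weights $0,k-1$. If $p\ge5$ and $\rho$ is de Rham, it is irreducible.

\begin{lemma}\label{dense}
If $\rho$ is irreducible and not induced from a quadratic field, then $(*)$ holds.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\PGSp_4=\SO_5$ be the Zariski closure of the image, a reductive group. Suppose that its $5$-dimensional representation is reducible. The dimension is odd, so there is a proper nonzero nondegenerate invariant subspace, and some involution of $\SO_5$ centralizes $\Gamma$. A lift of this involution conjugates $\rho$ to $\rho\otimes\chi$ with $\chi^2=1$, and $\chi\ne1$ by Schur's lemma. Then $\rho$ is induced, contrary to assumption.

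So $\Gamma$ is irreducible in $\SO_5$. By Sen's theorem, its Lie algebra contains an element with eigenvalues $0,0,0,\pm(k-1)$. The identity component is not a torus, since the zero weight space would be $\Gamma$-stable. As $5$ is prime, the identity component is therefore irreducible, so it is $\SO_5$ or the principal $\SO_3$. The eigenvalues exclude the latter.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Combine Lemma \ref{dense}, Theorem \ref{main} and the discussion in \S\ref{pi}.
\end{proof}

Weiss shows that $\rho$ is irreducible for a set of primes $p$ of density one. The following supplement to his argument covers the other good primes $p\geq5$.

\begin{lemma}\label{irred}
If $p\ge5$ and $\pi_p$ is unramified, then $\rho$ is irreducible.
\end{lemma}

\begin{proof}
Suppose that $\rho=\rho_1\oplus\rho_2$ as above, normalized so that the Hodge jumps are $0$ and $k-1$. The proof of \cite[Theorem 4.1]{Jo} shows that every root $\gamma$ of the Hecke polynomial at $p$ is an eigenvalue of Frobenius on $D_{\rm cris}(\rho)$. Choose $\gamma$ of valuation at most $(k-1)/2$, and say that it occurs in $D_{\rm cris}(\rho_1)$.

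An eigenvector defines a saturated submodule of rank one in the $(\varphi,\Gamma)$-module of $\rho_1$. Its slope is $v_p(\gamma)$ minus its Hodge jump. The slope is nonnegative, so the jump is $0$ and that of the quotient is $k-1$. An extension with the jumps in this order is de Rham. By \cite[Theorem 1.0.4]{Pa1}, $\rho_1$ comes, up to twist, from a unitary cuspidal representation $g$ of $\GL_2$ of weight $k$.

If $\rho_1$ is isotropic, then $\rho_2\cong\rho_1^\vee\otimes\simil\rho$. So $\rho$ is de Rham, which contradicts Weiss's theorem. Otherwise $\det\rho_1=\det\rho_2=\simil\rho$, and
$$(\rho\otimes\rho_1^\vee)\oplus1\cong(\wedge^2\rho\otimes(\simil\rho)^{-1})\oplus\ad^0\rho_1 .$$
By \cite{Ki}, the corresponding twist of $\wedge^2\Pi$ is $1\boxplus\Pi_5$, with $\Pi_5$ an isobaric sum of unitary cuspidal representations. Tensoring with $\ad^0\rho_1$ gives an identity of partial $L$-functions
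$$L(s,\Pi\times(g^\vee\boxtimes\operatorname{Ad}g))=L(s,\Pi_5\times\operatorname{Ad}g)\,L(s,\operatorname{Ad}g\times\operatorname{Ad}g).$$
By the theorems of Jacquet--Shalika and Shahidi, the right side has a pole at $s=1$. By \cite{KS}, $g^\vee\boxtimes\operatorname{Ad}g$ is the isobaric sum of $g^\vee$ and a twist of $\Sym^3g$. So $\Pi$ is a twist of $\Sym^3g$. This is impossible, because the infinitesimal character of $\Pi$ is singular and that of $\Sym^3g$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma \ref{irred} we may assume that $\rho$ is irreducible. If $\rho\cong\rho\otimes\chi$ with $\chi^2=1$, then $\Pi\cong\Pi\otimes\chi$. As $N$ is squarefree, every finite component of $\Pi$ has an Iwahori fixed vector. So $\chi$ is unramified at every prime, and $\chi=1$. Thus $\rho$ is not induced from a quadratic field.

Theorem 2 gives \eqref{full} for the primes $\ell\neq p$ dividing $N$. At these primes inertia acts unipotently and the monodromy has rank one, so the conductor exponent is $1$. For $\ell\nmid Np$ the representation $\rho$ is unramified, and \eqref{full} is \eqref{ss}.
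\end{proof}

\end{document}
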